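\documentclass[amsfonts,amsmath,prd,preprint,nofootinbib,a4paper]{revtex4}
\usepackage{amssymb}
\begin{document}

\title{Gravitational Perturbation in Causal Stars:\\ Universal Bound on the Echo Time and Echoes in Nonlocal Tolman IV Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the nonlocal modified Tolman VII model, gravitational echoes have been found numerically only where the dominant energy condition (DEC) and the causality condition fail. We study the question analytically for general static isotropic stars. We prove that an ultracompact star which is radially stable, with adiabatic sound speed at most that of light, has echo time $\tau_{\rm echo}<22.8M$. The bound holds for every density profile, equation of state and nonlocal smearing. Under the DEC, it limits the Bohr-Sommerfeld overtone number of the trapped modes to $n\leq1$ for $l=2$ and $n\leq2$ for $l=3$. We also prove that the DEC and causality alone do not forbid echoes. The Tolman IV star and its weakly nonlocal extension obey both conditions and have no light ring. Nevertheless, as the compactness approaches $1/3$, they have arbitrarily many long-lived axial quasinormal modes and arbitrarily long echo trains. Our bound shows that these stars are radially unstable.
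\end{abstract}

\maketitle

\section{Introduction}

Gravitational waves from merging black holes \cite{GW1} and neutron stars \cite{GW2} make it possible to ask whether a merger remnant has a horizon. Horizonless objects are ordered by their compactness $\mathcal C=M/R$, where $M$ is the mass, $R$ is the radius and $G=c=1$. Those with $\mathcal C>1/3$ are called ultracompact. They lie inside their photon sphere, and waves trapped behind it can leak out as a train of echoes \cite{CP}. The time scale of the train is set by the echo time
\begin{equation}
\tau_{\rm echo}=\int_0^{r_e}\sqrt{-\frac{g_{rr}}{g_{tt}}}\,dr,\qquad r_e=\max(R,3M).
\end{equation}
This is the usual definition for $R\leq3M$. For larger stars we integrate to the surface.

The echo time of a uniform star diverges at the Buchdahl limit \cite{PF}, and very long delays have been argued to be typical of black hole mimickers \cite{ZGC}. Causal matter appears to behave differently. Stiff quark stars have echo frequencies of tens of kHz \cite{MT}. Urbano and Veerm\"ae \cite{UV} studied stable stars with linear equations of state (EoS) numerically and concluded that physical matter does not produce the echoes of a mimicker. They also proved a \emph{lower} bound on $\tau_{\rm echo}$ at given $M$ and $R$. Luz and Carloni \cite{LC} perturbed exact solutions with luminal sound speed and extrapolated that stability requires $\mathcal C\lesssim0.368$. We know of no EoS-independent \emph{upper} bound on $\tau_{\rm echo}$. As we shall see, a bound on $\mathcal C$ does not supply one.

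Trapping can also occur for $R>3M$ \cite{Ros,NIL}, and stiff stars can have many light rings \cite{KRS}. A density jump at the surface gives echoes of a second kind, which typically fade faster \cite{Shen}. The Tolman IV solution \cite{Tolman}, however, is known to have neither trapped null orbits nor an interior potential well \cite{ICNL}.

Jayawiguna and Burikham \cite{JB} added nonlocality to the modified Tolman VII model \cite{JY,PHS}. Their model (NEMTVII) has a shape parameter $\alpha$ and a nonlocal parameter $\beta$. For the parameters that they examined, trapped modes and echoes appear only when both the DEC and the causality condition $dp/d\rho\leq1$ are violated.

In this work, we remove the restriction to one model and identify the condition that limits the echoes. There are three results.
\begin{enumerate}
\item Every radially stable star with adiabatic sound speed $c_s\leq1$ has $\tau_{\rm echo}<\frac{38}{5}r_e$. For an ultracompact star this reads $\tau_{\rm echo}<22.8M$.
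\item Stability cannot be dropped. Among local or nonlocal stars that obey causality and the DEC, the echo time, the number of long-lived quasinormal modes (QNMs) and the number of distinct echoes are all unbounded.
\item Ultracompact stars with nonincreasing density that obey the DEC can have arbitrarily many $l=2$ modes trapped below the photon-sphere barrier.
\end{enumerate}

Section \ref{S2} sets up the field equations and reviews the Tolman IV model. Section \ref{S3} constructs its nonlocal extension. Section \ref{S4} derives the bound from radial stability. Section \ref{S5} treats the axial perturbations, and Section \ref{S6} concludes. The Appendix contains an elementary inequality and the proof of the third result.

\section{Perfect Fluid Star and Tolman IV Model}\label{S2}

We write the static, spherically symmetric metric as
\begin{equation}
ds^2=-N^2dt^2+\frac{dr^2}{h^2}+r^2d\Omega^2,\qquad h^2=1-\frac{2m(r)}{r}.
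\end{equation}
By a star we mean a perfect fluid solution with a regular center and $N,h>0$, whose density $\rho\geq0$ is piecewise continuous and whose pressure $p\geq0$ is continuous. It is matched to the Schwarzschild metric at the surface $R$, where $p=0$. With a prime for $d/dr$, the field equations are
\begin{equation}\label{tov}
m'=4\pi r^2\rho,\qquad \frac{N'}{N}=\frac{m+4\pi r^3p}{r^2h^2},\qquad p'=-(\rho+p)\frac{N'}{N}.
\end{equation}
Wave propagation is described by the optical geometry \cite{Abr}, that is, by the tortoise coordinate and the optical radius
\begin{equation}
r_*=\int_0^r\frac{dr}{Nh},\qquad a=\frac rN .
\end{equation}
A dot will denote $rh\,d/dr=a\,d/dr_*$. Define
\begin{equation}
w=\frac{\dot N}{N},\qquad q=h-w,\qquad\sigma=h+w,\qquad F=8\pi r^2(\rho+p).
\end{equation}
Then $q=da/dr_*$, so the light rings are the zeros of $q$. The second equation in \eqref{tov} becomes
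\begin{equation}\label{P}
P\equiv8\pi r^2p=h^2+2hw-1=\sigma^2-w^2-1.
\end{equation}
The other two give $\dot h=hw-F/2$ and $\dot P=2hP-Fw$. Since \eqref{P} implies $\dot P=2w\dot h+2h\dot\sigma$, we obtain
\begin{equation}\label{sys}
\dot h=hw-\frac F2,\qquad\dot\sigma=\sigma^2-2w^2-1,\qquad\dot q=1-F-q\sigma .
\end{equation}
We also use the ratio $y=q/\sigma$, for which $h=\sigma(1+y)/2$ and $w=\sigma(1-y)/2$. From $0<h\leq1$, $w\geq0$ and $P\geq0$, every star satisfies
\begin{equation}\label{dom}
\sigma\geq1,\qquad-1<y\leq1 .
\end{equation}

The Tolman IV model \cite{Tolman} has a core radius $r_c$ and a parameter $0<\epsilon<1$. With $z=r/r_c$, it reads
\begin{equation}\label{T4}
N^2=\epsilon(1+z^2),\qquad h^2=\frac{(1+z^2)(1-\epsilon z^2)}{1+2z^2},
\end{equation}
\begin{equation}
8\pi r_c^2\,p=\frac{1-\epsilon-3\epsilon z^2}{1+2z^2},\qquad
8\pi r_c^2(\rho+p)=\frac{2(2+\epsilon)(1+z^2)}{(1+2z^2)^2}.
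\end{equation}
The surface is at $z^2=(1-\epsilon)/(3\epsilon)$, where $\rho(R)>0$, and the compactness is $\mathcal C=(1-\epsilon)/3$. Differentiation gives
\begin{equation}\label{cs}
\frac{dp}{d\rho}=\frac{1+2z^2}{5+2z^2}<1,\qquad q=\frac{h}{1+z^2}>0 .
\end{equation}
Thus the star is causal and has no light ring. The difference $\rho-p$ decreases outward to $\rho(R)>0$. Hence $0\leq p<\rho$, and the null, weak, strong and dominant energy conditions all hold.

With $b=r_c/\sqrt\epsilon$, the optical geometry is
\begin{equation}\label{opt}
a^2=\frac{b^2z^2}{1+z^2},\qquad
\frac{dr_*}{dz}=\frac{b\sqrt{1+2z^2}}{(1+z^2)\sqrt{1-\epsilon z^2}} .
\end{equation}
As $\epsilon\to0$ we have $b/M\to3\sqrt3$, and the interior becomes a long cylinder. The limit is the singular stiff solution of Ref.~\cite{BL}. Since $\epsilon z^2<1/3$, we have $dr_*/dz=(\sqrt2\,b/z)[1+O(z^{-2})+O(\epsilon z^2)]$ for $z\geq1$. Therefore
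\begin{equation}\label{L}
L\equiv r_*(R)=\tau_{\rm echo}=\frac{3\sqrt6}{2}\,M\ln\frac{1}{1-3\mathcal C}+O(M).
\end{equation}

\section{Nonlocal Gravity with Tolman IV Model (NTIV)}\label{S3}

We follow the prescription of Ref.~\cite{JB}. The density is replaced by $\tilde\rho=(1-\beta\nabla^2)^{-1}\rho$, with the flat Laplacian:
\begin{equation}\label{smear}
\tilde\rho(r)=\frac{1}{2\sqrt\beta\,r}\int_0^Rds\,s\,\rho(s)\left[e^{-|r-s|/\sqrt\beta}-e^{-(r+s)/\sqrt\beta}\right].
\end{equation}
The tail is cut at the radius $R_N$ where $\tilde\rho$ reaches a fixed threshold, which we take below $\rho(R)/2$. The pressure $\tilde p$ solves \eqref{tov} with $\tilde p(R_N)=0$. A nonlocal star is therefore a star in the sense of Section \ref{S2}, made of the effective fluid $(\tilde\rho,\tilde p)$. As in Ref.~\cite{JB}, its perturbations are taken to be those of this fluid.

Insert the Tolman IV density in \eqref{smear}, fix $\epsilon$, and let $\beta\to0$. The kernel is a positive approximate identity. Hence $0<\tilde\rho\leq\rho(0)$, $\tilde\rho\to\rho$ uniformly on compact subsets of $[0,R)$, and $\tilde\rho(R)\to\rho(R)/2$. For $r\geq R$ we have $\tilde\rho\propto e^{-r/\sqrt\beta}/r$, so $R_N\to R$ from above and
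\begin{equation}\label{tail}
-\tilde\rho'\geq\tilde\rho/\sqrt\beta\qquad(r\geq R).
\end{equation}
It follows that $\tilde m/r^3\to m/r^3$ uniformly. The pressure equation is a Riccati equation whose coefficients are bounded and converge in $L^1$. Gronwall's inequality then gives $\tilde p\to p$ uniformly. The function $q$ also converges uniformly, so no light ring appears.

Causality requires control of the derivatives. Below, $C$ denotes constants independent of $\beta$. Let $\Delta_1g=g''+2g'/r-2g/r^2$. The derivative of the smearing equation is $(1-\beta\Delta_1)\tilde\rho'=\rho'$ on $(0,R)$. Since $\rho'$ is smooth and odd, $|\Delta_1\rho'|\leq Cr$. Therefore
\begin{equation}
g=\rho'-\tilde\rho'+C\beta r\qquad\text{obeys}\qquad(1-\beta\Delta_1)g\geq0 .
\end{equation}
This inequality excludes a negative interior minimum of $g$. Moreover $g(0)=0$, and $g(R)>0$ for small $\beta$ by \eqref{tail} and the continuity of $\tilde\rho'$. Hence $g\geq0$, which gives
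\begin{equation}
-\frac{\tilde\rho'}{r}\geq-\frac{\rho'}{r}-C\beta,\qquad\tilde\rho\leq\rho+\tfrac12C\beta R^2\qquad(r\leq R).
\end{equation}
The second inequality and \eqref{tov} yield $-\tilde p'/r\leq-p'/r+o(1)$ uniformly. In the Tolman IV star, $(p'-\rho')/r$ has a positive minimum on $[0,R]$. Thus $0<d\tilde p/d\tilde\rho<1$ there for small $\beta$.

In the tail, \eqref{tov} gives $-\tilde p'\leq C(\tilde\rho+\tilde p)$. Both functions decrease, so $\tilde p\leq C(R_N-R)(\tilde\rho+\tilde p)$, and hence $\tilde p\leq\tilde\rho$ for small $\beta$. By \eqref{tail}, $d\tilde p/d\tilde\rho\leq2C\sqrt\beta<1$. Finally, $\tilde\rho-\tilde p$ decreases outward to a positive value at $R_N$.

We conclude that \emph{for every $\epsilon$ and all sufficiently small $\beta>0$, the NTIV star is causal, obeys all four energy conditions and has no light ring.} Its echo time tends to \eqref{L} as $\beta\to0$.

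\section{Validity of the Solution: Radial Stability}\label{S4}

We now consider an arbitrary star and drop the tildes. Let $c_s$ be the adiabatic sound speed. In a stratified star, $c_s^2$ need not equal the equilibrium slope $p'/\rho'$. Chandrasekhar's variational principle \cite{Ch64,MTW} states that there is no growing radial mode if and only if
\begin{equation}\label{I0}
I[\zeta]=\int_0^R\frac{N^3}{hr^2}\left\{c_s^2(\rho+p)\zeta'^2-\left[\frac{p'^2}{\rho+p}-\frac{4p'}{r}-\frac{8\pi p(\rho+p)}{h^2}\right]\zeta^2\right\}dr\geq0
\end{equation}
for all trial functions. Here $\zeta=r^2\xi/N$, where $\xi$ is the displacement. A trial function may be any Lipschitz function with $\zeta\sim r^3$ and $\zeta'=O(r^2)$ at the center. The surface condition is a natural one and need not be imposed. Using \eqref{tov} and \eqref{P}, we find
\begin{equation}\label{I}
8\pi I=\int\frac{F}{h^2}\,\frac{N^4}{r^6}\left(c_s^2\dot\zeta^2-U\zeta^2\right)dr_*,\qquad
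U=w^2+2hw+1-h^2\geq0 .
\end{equation}

Assume that the star is stable and that $c_s\leq1$. Our trial displacement is the optical radius, $\xi=a$, modified so that $\zeta$ never decreases. For $\xi=a$ one has $\zeta=r^3/N^2$ and $\dot\zeta/\zeta=3h-2w$. We therefore set
\begin{equation}
\dot\zeta=\chi\zeta,\qquad\chi=\max(3h-2w,0),\qquad\zeta=f\,\frac{r^3}{N^2}
\end{equation}
up to an arbitrary radius $r_0$, and keep $\zeta$ constant beyond it. The factor $f$ equals $1$ near the center and is nondecreasing up to $r_0$. The region $r>r_0$ makes a nonpositive contribution to \eqref{I}. Stability thus requires
\begin{equation}
J(r_0)\equiv\int_0^{r_*(r_0)}f^2FG\,dr_*\leq0,\qquad G=\frac{U-\chi^2}{h^2}.
\end{equation}
This holds for every $r_0$, and $f^{-2}$ is nonincreasing. An integration by parts therefore removes $f$:
\begin{equation}\label{stab}
\int_0^{r_*(r_0)}FG\,dr_*=\frac{J(r_0)}{f(r_0)^2}-\int_0^{r_0}J\,d(f^{-2})\leq0 .
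\end{equation}
Since $F=0$ in vacuum, \eqref{stab} also holds for $r_0>R$.

Next we bound $G$ from below. We have $U=1+\sigma^2-2h^2$ and $3h-2w=\sigma(1+5y)/2$. For $y\geq-1/5$,
\begin{equation}
G-\frac1{h^2}=\frac{1-14y-27y^2}{(1+y)^2}=1-16y+\frac{4y^2(1+4y)}{(1+y)^2}.
\end{equation}
For $y<-1/5$ we have $G-h^{-2}=4(1+y)^{-2}-2$, and the arithmetic-geometric mean inequality gives $4(1+y)^{-2}+16(1+y)\geq3\cdot256^{1/3}>19$. In both cases,
\begin{equation}\label{G}
G\geq\frac1{h^2}+1-16y .
\end{equation}

It remains to eliminate the unknown matter profile $F$. We use a function whose derivative contains $F$ only through the right-hand side of \eqref{G}. Auxiliary functions of two scale-invariant variables are familiar from proofs of compactness bounds \cite{Bondi,KS}. The one needed here is
\begin{equation}
\Phi=5\sigma+\frac{10}{\sigma}+q-\frac{8q^2}{\sigma}-\frac2h .
\end{equation}
Let $\mathcal DX\equiv d(aX)/dr_*=\dot X+qX$. Equations \eqref{sys} give
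\begin{align}
\mathcal D\sigma&=\tfrac12\sigma^2(1+4y-y^2)-1,\nonumber\\
\mathcal D(1/\sigma)&=\sigma^{-2}-\tfrac12(1-y^2),\nonumber\\
\mathcal Dq&=1-F-\sigma^2y(1-y),\\
\mathcal D(q^2/\sigma)&=2y(1-F)+y^2-\tfrac12\sigma^2y^2(5-y^2),\nonumber\\
\mathcal D(1/h)&=\frac{3y-1}{1+y}+\frac{F}{2h^2}.\nonumber
\end{align}
Adding these with the coefficients in $\Phi$, we get
\begin{equation}\label{id}
\frac{d(a\Phi)}{dr_*}=\frac52+\left[K\sigma^2+\frac{10}{\sigma^2}-B\right]-F\left(\frac1{h^2}+1-16y\right),
\end{equation}
where
\begin{equation}\label{KB}
K=\frac52+9y+\frac{37}{2}y^2-4y^4,\qquad B=\frac{19}{2}+24y-5y^2+\frac{8y^3}{1+y}.
\end{equation}
Appendix \ref{AppA} shows that the square bracket in \eqref{id} is positive on the whole domain \eqref{dom}. With \eqref{G}, this gives $d(a\Phi)/dr_*>\frac52-FG$.

The function $a\Phi$ vanishes at the center and is continuous, even across density jumps. We integrate and apply \eqref{stab}, which yields $r_*<\frac25a\Phi$ at every radius. In the exterior, $N=h$ and $w=M/(rh)$, so
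\begin{equation}
r_*(r)<\frac{2r}{5}\left[4+\frac{10r}{r-M}-\frac{8(r-3M)^2}{(r-M)(r-2M)}\right]\qquad(r\geq R).
\end{equation}
For $r\geq3M$ the bracket is at most $19$. This proves our main result: \emph{every radially stable star with $c_s\leq1$ satisfies}
\begin{equation}\label{main}
\tau_{\rm echo}<\frac{38}{5}\max(R,3M),\qquad\text{so that}\quad\tau_{\rm echo}<22.8\,M\quad\text{if }R\leq3M .
\end{equation}

The proof uses neither an EoS, nor the DEC, nor monotonicity of the density. It covers the NEMTVII model for all $\alpha\in[0,2]$ and all $\beta$, with $R_N$ as the radius. Any ultracompact member with $\tau_{\rm echo}\geq22.8M$ is unstable for every subluminal adiabatic sound speed. By \eqref{L}, the Tolman IV and NTIV stars with small $\epsilon$ and $\beta$ are unstable in the same sense.

\section{Gravitational Perturbation of the Star}\label{S5}

Axial perturbations with multipole $l\geq2$ and time dependence $e^{-i\omega t}$ obey the Regge-Wheeler equation \cite{CF}
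\begin{equation}\label{RW}
\frac{d^2\psi}{dr_*^2}+(\omega^2-V)\psi=0,\qquad
V=\frac1{a^2}\left[l(l+1)-\frac{6m}{r}+4\pi r^2(\rho-p)\right].
\end{equation}
By \eqref{P}, the bracket equals $l(l+1)-2+2hq+F/2$. In the Tolman IV star this gives
\begin{equation}\label{V4}
b^2V=\left(1+\frac1{z^2}\right)\left[l(l+1)-\frac32+\frac{3+8z^2}{2(1+2z^2)^2}\right]-\epsilon\,\frac{(1+z^2)(1+3z^2)}{(1+2z^2)^2}.
\end{equation}
Outside the core, the potential is therefore a plateau:
\begin{equation}\label{plat}
b^2(V-\omega_0^2)=O(z^{-2})+O(\epsilon),\qquad\omega_0^2=\frac{l(l+1)-3/2}{b^2}.
\end{equation}
For $l=2$, $M\omega_0\to1/\sqrt6$. We will show that waves just above $\omega_0$ are almost totally reflected at the end of the plateau, so that no well is needed to hold them.

\subsection{Quasinormal Modes}\label{QNM}

\emph{Stable stars.} Ref.~\cite{JB} labels the trapped modes by the Bohr-Sommerfeld rule \cite{VK},
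\begin{equation}
\int_{\rm well}\sqrt{\omega_n^2-V}\,dr_*=\pi\left(n+\tfrac12\right),\qquad\omega_n^2\leq V_{\rm pk},
\end{equation}
where $V_{\rm pk}$ is the top of the exterior barrier, located at $r_{\rm pk}$. Consider a stable ultracompact star with $c_s\leq1$ that obeys the DEC. Since $6m/r<3$ and $da/dr_*\leq1$, we have $V\geq v/r_*^2$ with $v=l(l+1)-3$. With $X=\sqrt{V_{\rm pk}}\;r_*(r_{\rm pk})$, it follows that
\begin{equation}\label{BS}
\pi\left(n+\tfrac12\right)\leq\sqrt{X^2-v}-\sqrt v\,\arccos\frac{\sqrt v}{X}.
\end{equation}
For $l=2$, $r_{\rm pk}=3.281M$ and $V_{\rm pk}=0.1513/M^2$. Equation \eqref{main} gives $r_*(r_{\rm pk})<23.58M$ and $X<9.18$, so the right-hand side of \eqref{BS} is less than $6.7$. For $l=3$, $r_{\rm pk}=3.106M$, $V_{\rm pk}=0.3716/M^2$ and $X<14.1$, so it is less than $9.8$. Hence
\begin{equation}
n\leq1\quad(l=2),\qquad n\leq2\quad(l=3).
\end{equation}
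For comparison, the echoing NEMTVII star of Ref.~\cite{JB} reaches $n=27$ and $n=43$.

\emph{Tolman IV stars.} Here we do not use the Bohr-Sommerfeld approximation. Set $b=1$ and $\kappa^2=\omega^2-\omega_0^2$. Let ${\rm Re}\,\kappa$ lie in a compact subset of $(0,\infty)$, and let $L|{\rm Im}\,\kappa|$ stay bounded as $\epsilon\to0$. We write the regular solution, normalized by $\psi\sim z^{l+1}$, as
\begin{equation}
\psi=c_+e^{i\kappa r_*}+c_-e^{-i\kappa r_*},\qquad
\frac{d\psi}{dr_*}=i\kappa\left(c_+e^{i\kappa r_*}-c_-e^{-i\kappa r_*}\right).
\end{equation}
Equation \eqref{RW} becomes
\begin{equation}
\frac{dc_\pm}{dr_*}=\pm\frac{V-\omega_0^2}{2i\kappa}\,e^{\mp i\kappa r_*}\psi .
\end{equation}
The exponentials are uniformly bounded inside the star. By \eqref{opt} and \eqref{plat}, the integral of $|V-\omega_0^2|$ from $z=z_1\geq1$ to the surface is $O(z_1^{-2})+O(\epsilon L)$. By Gronwall's inequality, the relative change of the vector $(c_+,c_-)$ over this range is of the same order.

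For $\epsilon=0$ and real $\kappa$, the same estimate shows that $c_\pm$ have limits $j_\pm(\kappa)$ as $z\to\infty$, which are continuous in $\kappa$ and not both zero. Since $\psi$ is real, $j_-=\bar j_+\neq0$. On $z\leq z_1$, the regular solution depends continuously on $(\epsilon,\kappa)$. Letting first $\epsilon\to0$ and then $z_1\to\infty$, we obtain uniformly
\begin{equation}\label{jost}
c_\pm(L)=j_\pm({\rm Re}\,\kappa)+o(1),\qquad|j_+/j_-|=1 .
\end{equation}

Let $u\sim e^{i\omega(r_*-L)}$ be the outgoing Schwarzschild solution, which is analytic for ${\rm Re}\,\omega>0$ \cite{Leaver}. Let $Y=u^{-1}du/dr_*$ at the surface. As $\epsilon\to0$, it tends to its value at $R=3M$. For real $\omega>0$, the Wronskian gives $|u|^2\,{\rm Im}\,Y=\omega$, so $u\neq0$ and ${\rm Im}\,Y>0$. The QNM condition $d\psi/dr_*=Y\psi$ is
\begin{equation}\label{qnm}
\mathcal R\,\mathcal E=1,\qquad
\mathcal R=\frac{i\kappa-Y}{i\kappa+Y},\qquad
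\mathcal E=\frac{c_+(L)}{c_-(L)}\,e^{2i\kappa L}.
\end{equation}
On the real axis,
\begin{equation}\label{refl}
1-|\mathcal R|^2=\frac{4\kappa\,{\rm Im}\,Y}{|i\kappa+Y|^2}.
\end{equation}
Thus $|\mathcal R|<1$ for $\kappa>0$, and $|\mathcal R|\to1$ as $\kappa\to0$.

Choose an interval $[\kappa_1,\kappa_2]\subset(0,\infty)$ on which the limiting $\mathcal R$ does not vanish. Any interval close enough to zero will do. For $\kappa_0$ in this interval, put $\kappa=\kappa_0+s/L$ with $s$ bounded. By \eqref{jost}, condition \eqref{qnm} reads
\begin{equation}
|\mathcal R(\kappa_0)|\,e^{i\vartheta}e^{2is}=1+o(1)
\end{equation}
with a real phase $\vartheta$ independent of $s$. By Rouch\'e's theorem, there is exactly one root near each point $s=\pi n-\vartheta/2+\frac i2\ln|\mathcal R|$. The QNMs therefore form a comb with spacing and damping rate
\begin{equation}\label{comb}
\Delta\omega=\frac{2\pi}{T}\,[1+o(1)],\qquad
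{\rm Im}\,\omega=\frac{\ln|\mathcal R|}{T}\,[1+o(1)],\qquad
T=\frac{2L\omega}{\kappa},
\end{equation}
where $\mathcal R$ and $T$ are evaluated at $\kappa_0$. The estimates are uniform in $\kappa_0$. Hence \emph{a fixed frequency band contains $(\kappa_2-\kappa_1)L/\pi+o(L)$ QNMs with damping times of order $L$.} By \eqref{L}, their number and their lifetimes both diverge as $\mathcal C\to1/3$.

For the NTIV star at fixed $\epsilon$, the density converges boundedly almost everywhere as $\beta\to0$, while $\tilde p$ and $\tilde m/r^3$ converge uniformly. The regular solution is determined by a Volterra equation starting at the center, so it converges with its derivative, locally uniformly in $\omega$. By Hurwitz's theorem, all these QNMs persist for small $\beta$.

\subsection{Gravitational Echoes and Echo Time}\label{Echo}

For real $\omega$, write the exterior scattering solution of the Tolman IV star as $\bar u+\mathcal Su$. Matching it to the regular solution gives
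\begin{equation}\label{S}
\mathcal S=e^{i\theta}\,\frac{\mathcal E-\bar{\mathcal R}}{1-\mathcal R\mathcal E}
=e^{i\theta}\left[-\bar{\mathcal R}+(1-|\mathcal R|^2)\sum_{n\geq1}\mathcal R^{n-1}\mathcal E^n\right],
\end{equation}
where $e^{i\theta}=\bar u(i\kappa-\bar Y)/[u(i\kappa+Y)]$ is a pure phase. Multiple-reflection expansions of this type are standard \cite{Mark,OD}.

Send in a pulse whose spectrum $A(\omega)$ is smooth and supported in a compact band above $\omega_0$. The outgoing signal at retarded time $t_r$ is $\int A\,\mathcal S\,e^{-i\omega t_r}d\omega$. The series \eqref{S} converges geometrically on the band, uniformly for small $\epsilon$. By \eqref{jost}, its $n$th term contributes $e^{2in\kappa L}$ times an amplitude that converges uniformly to a continuous function independent of $L$.

The phase $2n\kappa L-\omega t_r$ is stationary only at $t_r=nT(\omega)$. Let $T_-$ and $T_+$ be the extreme values of $T$ on the band, and fix a small $\delta>0$. Approximate the limiting amplitude in $L^2$ by a smooth function supported in the band, and integrate by parts in $\omega$. This shows that the energy of the $n$th term outside the window
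\begin{equation}
nT_--\delta L\leq t_r\leq nT_++\delta L
\end{equation}
tends to zero as $\epsilon\to0$.

Given $n_0$, choose the band so narrow that $n_0T_+<(n_0+1)T_-$. For small $\delta$, the windows with $n\leq n_0$ are then disjoint from each other and from all later ones. By Plancherel's theorem, the energy in the $n$th window tends, up to a common factor, to
\begin{equation}
E_n=\int\omega^2|A|^2\left(1-|\mathcal R|^2\right)^2|\mathcal R|^{2n-2}d\omega\qquad(1\leq n\leq n_0).
\end{equation}
By \eqref{refl}, the ratios $E_{n+1}/E_n$ are as close to $1$ as we wish if the band is close to $\omega_0$. For the NTIV star, $\mathcal S$ converges uniformly on the band as $\beta\to0$, so the signal converges in energy.

Thus \emph{there are causal stars, both local and nonlocal, that obey all the energy conditions and return a single pulse as any prescribed number of separated echoes, with arbitrarily small fractional loss from one echo to the next.}

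For a stable ultracompact star with $c_s\leq1$, in contrast, \eqref{main} bounds the round-trip frequency from below:
\begin{equation}
\frac{1}{2\tau_{\rm echo}}>\frac{1}{45.6\,M}\simeq4.45\ {\rm kHz}\;\frac{M_\odot}{M}.
\end{equation}
For $M=2.7M_\odot$ this exceeds $1.6$ kHz. The tentative $72$ Hz signal after GW170817 \cite{AA} therefore cannot be the light-crossing frequency of such a star, whatever its EoS. This extends the conclusion reached for particular models in Refs.~\cite{MT,UV}.

\section{Conclusions and Discussions}\label{S6}

The link between echoes and violation of the DEC and causality, observed in the NEMTVII model \cite{JB}, does not hold for general stars. The Tolman IV star and its nonlocal extension satisfy both conditions, yet they have an unbounded echo time and arbitrarily long echo trains. The DEC is also compatible with arbitrarily many modes in a true potential well, as Appendix \ref{AppB} shows.

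A general restriction does follow from causality together with radial stability. Every ultracompact isotropic star with these two properties has $\tau_{\rm echo}<22.8M$. Our echoing stars are consequently unstable. They show that the stability hypothesis is needed, and we do not propose them as astrophysical remnants.

We do not claim that the constant $22.8$ is optimal. For stable stars we have bounded the light travel time and the Bohr-Sommerfeld overtone number, but not the exact damping rates. Such a bound, and the extension to rotating or anisotropic stars, remain open.

\section{Appendix}

\subsection{Positivity of $K\sigma^2+10/\sigma^2-B$}\label{AppA}

Let $\sigma\geq1$ and $-1<y\leq1$. From \eqref{KB},
\begin{equation}
40K=(10+18y)^2+y^2(416-160y^2)>0,
\end{equation}
and hence $K\sigma^2+10/\sigma^2\geq\sqrt{40K}$. There are three ranges.

(a) For $-1<y\leq0$, we have $\sqrt{40K}\geq10+18y>\frac{19}{2}+24y\geq B$.

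(b) For $0\leq y\leq\frac3{10}$, we have $416-160y^2>400$. The Cauchy-Schwarz inequality gives
\begin{equation}
\sqrt{40K}\geq\tfrac{24}{25}(10+18y)+\tfrac7{25}(20y)=9.6+22.88\,y .
\end{equation}
Since $8y/(1+y)\leq24/13$, we get $\sqrt{40K}-B\geq0.1-1.12\,y+\frac{41}{13}y^2$. This quadratic is positive, because its discriminant is $1.2544-16.4/13<0$.

(c) For $\frac3{10}\leq y\leq1$, put $\mu=\frac12+y$ and use $10/\sigma^2\geq20\mu-10\mu^2\sigma^2$. The coefficient
\begin{equation}
K-10\mu^2=y\left(-1+\tfrac{17}{2}y-4y^3\right)
\end{equation}
is positive, since the last factor is concave and positive at both endpoints. We may therefore replace $\sigma^2$ by $1$, which gives
\begin{equation}
K\sigma^2+\frac{10}{\sigma^2}-B\geq y^2H(y),\qquad
H=\frac12\left(5-\frac1y\right)^2+1-4y^2-\frac{8y}{1+y}.
\end{equation}
On this range, $d^2H/dy^2=(3-10y)/y^4-8+16/(1+y)^3<0$. The endpoint values are $H(\frac3{10})=\frac{25}{18}+\frac{16}{25}-\frac{24}{13}>0$ and $H(1)=1$. Hence $H>0$.

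\subsection{Trapped Modes within the DEC}\label{AppB}

Take the Tolman IV core with $\epsilon=0$ and $N^2\propto1+z^2$ for $r\leq1$. Continue it with the constant density $\rho(1)$ until the pressure vanishes. The density is continuous and nonincreasing inside the star, and $p<\rho$, so the DEC holds.

As $r_c\to0$, the values of $h^2$, $8\pi\rho$ and $8\pi p$ at $r=1$ all tend to $1/2$. We study the limiting outer layer. The strict inequalities that we obtain persist for small $r_c$ by continuous dependence.

In the layer, $(\rho+p)N$ is constant, so the surface is where $\hat N\equiv N/N(1)=2$. Equations \eqref{tov} give
\begin{equation}
h^2=1-\frac{2+r^3}{6r},\qquad\left(\frac{\hat N}{h}\right)'=\frac{r}{2h^3}.
\end{equation}
On $[1,2]$ we have $1/6\leq h^2\leq(5-r^2)/6$. If the layer extended to $r=2$, integration would give $\hat N(2)\geq1/\sqrt3+3/2>2$. Hence $R<2$.

The optical radius of the plateau is $b=a(1)=2/h(R)$, while $a(R)=R/h(R)<b$. So $q<0$ somewhere in the layer. At any zero of $q$ with $r>1$, Eq.~\eqref{P} gives $F=r^2/2+3h^2-1=2-1/r>1$, and then $\dot q<0$ by \eqref{sys}. Thus $q$ cannot return to zero, and $q(R)<0$. This means $R<3M$.

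Let $x=2M/R=(2+R^3)/(6R)$. From $R<2$ we get $R^2<24x/5$, so
\begin{equation}
\frac{M^2}{b^2}=\frac{R^2x^2(1-x)}{16}<\frac3{10}x^3(1-x)\leq\frac{81}{2560}.
\end{equation}
For $l=2$, the plateau has $\omega_0^2=9/(2b^2)<0.143/M^2$. This is below the barrier top $V_{\rm pk}=0.1513/M^2$. By \eqref{opt}, the length of the plateau diverges like $\sqrt2\,b\ln(1/r_c)$.

The Tolman IV arguments of Sections \ref{QNM} and \ref{Echo} now apply with the matching point at $r=1$. The outgoing solution is continued inward through the layer, which preserves its Wronskian and hence ${\rm Im}\,Y>0$. Choosing the band between $\omega_0$ and $\sqrt{V_{\rm pk}}$, we obtain arbitrarily many long-lived QNMs below the barrier top, together with their echo trains.

\end{document}
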